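\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Invariant differential operators on $SL_3(\mathbb R)/A$:\\ a short proof of essential self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the group of positive diagonal matrices in $SL_3(\mathbb R)$. Fang, Li and Zhang determined the algebra of invariant differential operators on $SL_3(\mathbb R)/A$ and proved that its three quadratic generators, which are not central, are essentially self-adjoint. We reprove these results by short arguments. First, we obtain the presentation and the center of the algebra from a few brackets and the principal symbol. Second, we prove the self-adjointness theorem without coordinates, cutoff estimates or mollifiers: on suitable open sets, each quadratic generator is the Casimir operator of a measure-preserving action of $GL_2^+(\mathbb R)$. The second argument applies to any chain $H\subset L\subset G$ of unimodular Lie groups.
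\end{abstract}

\section{Introduction}

Let $A\subset SL_3(\mathbb R)$ be the group of diagonal matrices whose entries are positive. The space $SL_3(\mathbb R)/A$ is not spherical, and its invariant differential operators form a noncommutative algebra. Our subject is the theorem of Fang, Li and Zhang \cite{FLZ} that the quadratic generators of this algebra are essentially self-adjoint.

Invariance and symmetry alone do not imply essential self-adjointness, as Thomas \cite{Th} showed on the Heisenberg group. They do imply it for operators coming from the center of the enveloping algebra, by Segal \cite{Seg} and Nelson--Stinespring \cite{NS}, and on semisimple symmetric spaces, by van den Ban \cite{Ba}. Neither result applies directly to the generators in question. The proof in \cite{FLZ}, which is the only one we know of, adapts van den Ban's method. It computes the relevant vector fields in Euler--Iwasawa coordinates, expands several of them in left derivatives with bounded coefficients, and controls the remaining terms with specially chosen cutoff functions. We show that all of these steps can be avoided.
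\medskip

We fix some notation. For a Lie group $G$ with Lie algebra $\mathfrak g$, let $U(\mathfrak g)$ and $S(\mathfrak g)$ be the complexified enveloping and symmetric algebras, and let $\lambda:S(\mathfrak g)\to U(\mathfrak g)$ be symmetrization. Let $u\mapsto u^*$ be the conjugate-linear anti-automorphism of $U(\mathfrak g)$ with $X^*=-X$ for $X\in\mathfrak g$. Each $u\in U(\mathfrak g)$ defines a left-invariant operator $R_u$ on $G$, linear in $u$, by
\begin{equation}\label{R}
(R_{X_1\cdots X_k}F)(g)=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\Big|_{t=0}F\big(g\exp(t_1X_1)\cdots\exp(t_kX_k)\big).
\end{equation}
Let $H$ be a closed subgroup and $U(\mathfrak g)^H$ the algebra of ${\rm Ad}(H)$-invariants. For $u\in U(\mathfrak g)^H$, the operator $R_u$ commutes with right translations by $H$, so it descends to an operator $\mu(u)$ on $G/H$. This gives a homomorphism $\mu$ into the algebra $\mathbb D(G/H)$ of $G$-invariant differential operators, and $\mu$ vanishes on $U(\mathfrak g)^H\cap U(\mathfrak g)\mathfrak h$. Symmetry and essential self-adjointness always refer to the domain $C_c^\infty$ in the $L^2$ space of the invariant measure.

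On $SL_3(\mathbb R)/A$, with matrix units $E_{ij}$ and distinct indices $i,j,k$, put
\[
D_{ij}=\mu\big(\lambda(E_{ij}E_{ji})\big),\qquad D_{ijk}=\mu\big(\lambda(E_{ij}E_{jk}E_{ki})\big).
\]
Cyclic permutations of the subscripts do not change these operators, so there are five of them. The next three statements are the results of \cite{FLZ}.

\begin{theorem}\label{algebra}
The algebra $\mathbb D(SL_3(\mathbb R)/A)$ is noncommutative. It has a presentation with generators $D_{12},D_{13},D_{23},D_{123},D_{213}$ and the following relations, where $\{i,j,k\}=\{1,2,3\}$:
\begin{align}
&[D_{ij},D_{ik}]=D_{ijk}-D_{ikj},\label{r1}\\
&[D_{ijk},D_{ij}]=D_{jk}D_{ij}-D_{ij}D_{ik},\label{r2}\\
&[D_{123},D_{213}]=0,\label{r3}\\
&2(D_{123}D_{213}+D_{213}D_{123}-D_{12}D_{23}D_{13}-D_{13}D_{23}D_{12})=(D_{23}-D_{13}-D_{12})^2.\label{r4}
\end{align}
The elements $D_{12}+D_{13}+D_{23}$ and $D_{123}+D_{213}$ are algebraically independent and generate its center.
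\end{theorem}

\begin{proposition}\label{central}
A central element of $\mathbb D(SL_3(\mathbb R)/A)$ is essentially self-adjoint whenever it is symmetric.
\end{proposition}

The main theorem is the following.

\begin{theorem}\label{main}
Each of $D_{12}$, $D_{13}$ and $D_{23}$ is essentially self-adjoint in $L^2(SL_3(\mathbb R)/A)$.
\end{theorem}

We derive Proposition \ref{central} and Theorem \ref{main} from one general statement.

\begin{theorem}\label{general}
Let $H\subset L$ be closed subgroups of a Lie group $G$, and assume that all three groups are unimodular. If $z\in U(\mathfrak l)^L$ and $z^*=z$, then $\mu(z)$ is essentially self-adjoint in $L^2(G/H)$.
\end{theorem}

The idea is to change the group that acts. The operator $\mu(z)$ differentiates only along the fibers of $G/H\to G/L$. Over a small open subset of the base this bundle is a product, and $L$ acts on the factor $L/H$. For this action $\mu(z)$ comes from the center of the enveloping algebra, even though it need not do so for the action of $G$. A deficiency vector of $\mu(z)$ then has a diagonal matrix coefficient on $L$ which is an eigenfunction of $R_z$ with both eigenvalues $\pm\sqrt{-1}$, and so the vector vanishes. For $D_{12}$, one takes $L\cong GL_2^+(\mathbb R)$ and the Casimir element $z$ of $\mathfrak{sl}_2(\mathbb R)$.

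Several ingredients are known. Lemma \ref{segal} below is a form of the theorem of \cite{Seg,NS}. We prove it in full by a familiar device, the Hermitian symmetry of positive definite functions, and claim no novelty for it. Operators coming from the center of $U(\mathfrak l)$ for an intermediate subgroup, and their interpretation along the fibers, are studied by Kassel and Kobayashi \cite{KK} for spherical spaces with compact fibers. Our contribution is to combine these two points through a local action. On the algebraic side, Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} describe the centralizer of a Cartan subalgebra in $U(\mathfrak{sl}_3)$ through the same Casimir elements and the Racah algebra. The corresponding Poisson algebra appears in \cite{CLMZ}, and the general theory of the center is due to Knop \cite{Kn}. Our proofs do not rely on any of these works.

In \S\ref{structure} we prove Theorem \ref{algebra}. The two lemmas in \S\ref{action} and \S\ref{local} give Theorem \ref{general}, and \S\ref{end} deduces Theorem \ref{main} and Proposition \ref{central}. The proof of Theorem \ref{main} uses nothing from \S\ref{structure}.

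\section{The Algebra of Invariant Operators}\label{structure}

In this section $G=SL_3(\mathbb R)$ and $\mathbb D=\mathbb D(G/A)$. We abbreviate
\[
a=D_{12},\quad b=D_{13},\quad c=D_{23},\quad p=D_{123},\quad q=D_{213},
\]
\[
C=a+b+c,\qquad T=p+q,\qquad s=\tfrac12(a+b-c).
\]
Conjugation by a permutation matrix preserves $G$ and $A$, so we may permute the indices in any identity.

\subsection{The presentation}

\begin{lemma}\label{relations}
The relations \eqref{r1}--\eqref{r4} hold, and $C$ and $T$ commute with $a,b,c,p,q$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{relations}]
Since $[E_{ij},E_{ji}]\in\mathfrak a$, we have $\mu(E_{ij}E_{ji})=D_{ij}$. Consider the six orderings of the product $E_{12}E_{23}E_{31}$. Reversing an adjacent pair $E_{23}E_{31}$, $E_{12}E_{23}$ or $E_{12}E_{31}$ changes the image under $\mu$ by $-a$, $-b$ or $+c$, respectively. Each pair is reversed in three of the six orderings, and their average has image $p$. Hence
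\begin{equation}\label{words}
\mu(E_{12}E_{23}E_{31})=p+s,\qquad \mu(E_{31}E_{23}E_{12})=p-s.
\end{equation}
For $v=E_{12}E_{21}$ we have
\[
[v,E_{13}]=E_{12}E_{23},\quad [v,E_{31}]=-E_{32}E_{21},\quad [v,E_{23}]=E_{13}E_{21},\quad [v,E_{12}]\in U(\mathfrak g)\mathfrak a.
\]
The transposition $2\leftrightarrow3$ fixes $s$ and exchanges $p$ and $q$, so \eqref{words} gives
\[
[a,b]=\mu([v,E_{13}E_{31}])=\mu(E_{12}E_{23}E_{31}-E_{13}E_{32}E_{21})=p-q.
\]
This proves \eqref{r1}. In particular $[a,c]=-[a,b]$, that is, $[a,C]=0$.

A cyclic permutation of \eqref{words} gives $\mu(E_{23}E_{31}E_{12})=p+\frac12(a-b+c)$. Therefore
\[
[a,p]-[a,b]=\mu([v,E_{23}E_{31}E_{12}])=\mu(E_{13}E_{21}E_{31}E_{12}-E_{23}E_{32}E_{21}E_{12})=ba-ca,
\]
where we used $[E_{21},E_{31}]=0$. Thus $[p,a]=ca-ab$, which proves \eqref{r2}. Adding its image $[q,a]=ba-ac$ under $1\leftrightarrow2$, we get $[T,a]=[b+c,a]=0$. By symmetry, $C$ and $T$ commute with $a,b,c$. They then commute with each other and with $p-q=[a,b]$, hence with $p$ and $q$. The identity $[p,T]=0$ is \eqref{r3}.

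Finally, $E_{21}$ commutes with $E_{23}$ and $E_{31}$, and $E_{32}$ commutes with $E_{31}$. So
\[
(E_{12}E_{23}E_{31})(E_{21}E_{32}E_{13})=(E_{12}E_{21})(E_{23}E_{32})(E_{31}E_{13}).
\]
By \eqref{words} this yields $(p+s)(q-s)=acb$, and $2\leftrightarrow3$ yields $(q+s)(p-s)=bca$. As $[s,T]=0$, the sum of the two is $pq+qp-2s^2=acb+bca$, which is \eqref{r4}.
\end{proof}

Filter $\mathbb D$ by order. The principal symbol of an invariant operator is determined by its value at the base point. This embeds the graded algebra ${\rm gr}\,\mathbb D$ in the integral domain $\mathcal S=S(\mathfrak g/\mathfrak a)^A$. We denote symbols by a bar, and the class of $E_{ij}$ in $\mathfrak g/\mathfrak a$ by $x_{ij}$. Thus $\bar D_{ij}=x_{ij}x_{ji}$ and $\bar D_{ijk}=x_{ij}x_{jk}x_{ki}$.

\begin{proposition}\label{presentation}
We have ${\rm gr}\,\mathbb D=\mathcal S$, and $\mathbb D$ is presented by the generators $a,b,c,p,q$ and the relations \eqref{r1}--\eqref{r4}.
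\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{presentation}]
The invariant monomials form a basis of $\mathcal S$, and $\prod x_{ij}^{n_{ij}}$ is invariant exactly when $n_{12}-n_{21}=n_{23}-n_{32}=n_{31}-n_{13}$. Such a monomial is the symbol of exactly one of the products
\begin{equation}\label{basis}
a^ib^jc^kp^lq^m,\qquad i,j,k,l,m\geq0,\quad lm=0,
\end{equation}
with $l-m$ equal to the common difference. Hence ${\rm gr}\,\mathbb D=\mathcal S$, and \eqref{basis} is a basis of $\mathbb D$.

Let $\mathcal A$ be the algebra with the stated presentation. Give $a,b,c$ weight $2$ and $p,q$ weight $3$. Modulo terms of lower weight, \eqref{r1}--\eqref{r3} say that the generators commute, and \eqref{r4} says that $pq=abc$. By induction on the weight, the products \eqref{basis} span $\mathcal A$. The homomorphism $\mathcal A\to\mathbb D$ given by Lemma \ref{relations} carries this spanning family to a basis, so it is bijective.
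\end{proof}

\subsection{The center}

\begin{proposition}\label{center}
The center of $\mathbb D$ is the polynomial ring $\mathbb C[C,T]$. It equals $\mu(U(\mathfrak g)^G)$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{center}]
We already know that $C$ and $T$ are central. When $\bar a,\bar b,\bar c$ are given arbitrary nonzero values, $\bar T=\bar p+\bar a\bar b\bar c/\bar p$ still takes every complex value. Hence $P=\mathbb C[\bar a,\bar b,\bar C,\bar T]$ is a polynomial ring in the four displayed variables. Put $w=\bar p-\bar q$. Then
\[
w^2=\Delta:=\bar T^2-4\bar a\bar b(\bar C-\bar a-\bar b),\qquad \mathcal S=P\oplus wP.
\]
The sum is direct because $x_{ij}\mapsto x_{ji}$ fixes $P$ and changes the sign of $w$.

Commutators with $a$ and $b$ raise the order by at most one, so they induce derivations $\delta_a,\delta_b$ of $\mathcal S$. By Lemma \ref{relations}, on $P$ we have
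\[
\delta_a=w\,\partial_{\bar b},\qquad \delta_b=-w\,\partial_{\bar a}.
\]
From $w^2=\Delta$ we get $\delta_aw=\frac12\partial_{\bar b}\Delta$. Thus $\delta_a$ maps $P$ into $wP$ and $wP$ into $P$.

Let $F_0+wF_1$, with $F_0,F_1\in P$, be the symbol of a central element. Both derivations annihilate it, and so $\delta_a(wF_1)=0$. Then $w\,\partial_{\bar b}(\Delta F_1^2)=\delta_a((wF_1)^2)=0$. Since $\Delta$ has positive degree in $\bar b$, this forces $F_1=0$. Now $\partial_{\bar a}F_0=\partial_{\bar b}F_0=0$, so $F_0$ is a polynomial in $\bar C,\bar T$. Subtracting $F_0(C,T)$ lowers the order, and the first assertion follows by induction.

Use the trace form to regard $\frac12{\rm tr}\,x^2$ and $\frac13{\rm tr}\,x^3$ as elements of $S(\mathfrak g)^G$. Their images in $\mathcal S$, found by restricting to matrices with zero diagonal, are $\bar C$ and $\bar T$. Applying $\mu\circ\lambda$, we obtain central elements in $\mu(U(\mathfrak g)^G)$ with these symbols. By the same induction they generate the center. Conversely, every element of $\mu(U(\mathfrak g)^G)$ commutes with the five generators.
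\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{algebra}]
Combine Propositions \ref{presentation} and \ref{center}, and note that $[a,b]$ has symbol $w\neq0$.
\end{proof}

\section{Essential Self-Adjointness}

We use two textbook facts.
\begin{itemize}
\item[(i)] A densely defined symmetric operator $D$ is essentially self-adjoint if and only if $D-\zeta$ has dense range for both $\zeta=\pm\sqrt{-1}$ (\cite{RS}, Corollary to Theorem VIII.3).
\item[(ii)] The quotient of a unimodular Lie group by a closed unimodular subgroup carries an invariant Radon measure. It is unique up to a factor and is given by a smooth positive density (\cite{He}, Chapter I, \S1).
\end{itemize}
Until the end of the proof of Theorem \ref{general}, we let $G,L,H,z$ be as in that theorem. Since $z$ is ${\rm Ad}(L)$-invariant, the operator $R_z$ on $L$ commutes with both left and right translations.

\subsection{Central elements and measure-preserving actions}\label{action}

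\begin{lemma}\label{segal}
Let $L$ act smoothly on a manifold $Y$, preserving a smooth positive density. Let $D$ be a differential operator on $Y$ such that
\begin{equation}\label{key}
(Df)(l\cdot y)=R_z\big[f(l\cdot y)\big],\qquad f\in C_c^\infty(Y),\ l\in L,\ y\in Y,
\end{equation}
where $R_z$ acts in the variable $l$. Then $D$ is symmetric and essentially self-adjoint in $L^2(Y)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{segal}]
For a function $\phi$ on $L$, put $\phi^\dagger(l)=\overline{\phi(l^{-1})}$. The operator $\phi\mapsto(R_z\phi^\dagger)^\dagger$ is left-invariant because $R_z$ is right-invariant. By \eqref{R} it agrees at the identity $e$ with $R_{z^*}=R_z$. Hence
\begin{equation}\label{dagger}
R_z(\phi^\dagger)=(R_z\phi)^\dagger,\qquad\phi\in C^\infty(L).
\end{equation}

For $f,h\in L^2(Y)$, put $f^l(y)=f(l\cdot y)$ and $\Phi_{f,h}(l)=\langle f^l,h\rangle=\int_Yf^l\,\overline h$. Since the action preserves the measure,
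\[
|\Phi_{f,h}|\leq\|f\|\,\|h\|,\qquad \Phi_{f,h}^\dagger=\Phi_{h,f}.
\]
Suppose $f\in C_c^\infty(Y)$. Then $(Df)^l=D(f^l)$, by \eqref{key} and the left invariance of $R_z$. As $l$ ranges over a compact set, the supports of the $f^l$ stay in a compact set, so we may differentiate under the integral sign. Thus $\Phi_{f,h}$ is smooth, and
\begin{equation}\label{coefficient}
(R_z\Phi_{f,h})(l)=\Phi_{Df,h}(l)=\langle D(f^l),h\rangle.
\end{equation}
If $h\in C_c^\infty(Y)$ as well, then \eqref{dagger} and \eqref{coefficient} give $\Phi_{Df,h}=(R_z\Phi_{h,f})^\dagger=\Phi_{f,Dh}$. Evaluating at $e$ shows that $D$ is symmetric.

Now let $\zeta=\pm\sqrt{-1}$, and let $u\in L^2(Y)$ be orthogonal to $(D-\zeta)C_c^\infty(Y)$. Choose $f_n\in C_c^\infty(Y)$ converging to $u$ in $L^2(Y)$, and put $\phi_n=\Phi_{f_n,u}$. By \eqref{coefficient} and then \eqref{dagger},
\[
R_z\phi_n=\zeta\phi_n,\qquad R_z\phi_n^\dagger=-\zeta\phi_n^\dagger.
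\]
Both $\phi_n$ and $\phi_n^\dagger=\Phi_{u,f_n}$ converge uniformly to $\phi=\Phi_{u,u}$. So $\phi$ is continuous, and the distribution $R_z\phi$ equals both $\zeta\phi$ and $-\zeta\phi$. Therefore $\phi=0$, and $\|u\|^2=\phi(e)=0$. The lemma follows from (i).
\end{proof}

\subsection{An action along the fibers}\label{local}

\begin{lemma}\label{fiber}
The space $G/H$ is covered by open sets $Y$, each carrying a smooth action of $L$ that preserves the invariant measure of $G/H$ and satisfies \eqref{key} with $D=\mu(z)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{fiber}]
Cover $G/L$ by open sets $B$ over which $G\to G/L$ has a smooth section $\sigma:B\to G$. Let $Y$ be the preimage of $B$ in $G/H$. The map
\[
B\times L/H\longrightarrow Y,\qquad(\beta,mH)\longmapsto\sigma(\beta)mH,
\]
is a diffeomorphism. We let $L$ act on the second factor:
\[
l\cdot\big(\sigma(\beta)mH\big)=\sigma(\beta)\,lmH.
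\]
With the measures in (ii) suitably normalized, we have
\[
\int_{G/H}f=\int_{G/L}\int_{L/H}f(gmH)\,{\rm d}(mH)\,{\rm d}(gL),\qquad f\in C_c(G/H),
\]
because the right side defines a nonzero $G$-invariant Radon measure. The measure on $Y$ is therefore the product measure on $B\times L/H$, which the action preserves.

Fix $f\in C_c^\infty(Y)$ and $y=\sigma(\beta)mH$, and put $F(l)=f(\sigma(\beta)lH)$. Since $z\in U(\mathfrak l)$, the definition of $D=\mu(z)$ gives $(R_zF)(l)=(Df)(\sigma(\beta)lH)$. Since $R_z$ commutes with right translation by $m$,
\[
R_z\big[f(l\cdot y)\big]=R_z\big[F(lm)\big]=(R_zF)(lm)=(Df)(l\cdot y).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{general}, and of Proposition \ref{central}}\label{end}

\begin{proof}[\bf Proof of Theorem \ref{general}]
By Lemmas \ref{segal} and \ref{fiber}, $G/H$ is covered by open sets $Y$ on which $D=\mu(z)$ is symmetric and essentially self-adjoint. In particular $D$ agrees with its formal adjoint on each $Y$, so it is symmetric on $G/H$. Let $\zeta=\pm\sqrt{-1}$, and let $u\in L^2(G/H)$ be orthogonal to $(D-\zeta)C_c^\infty(G/H)$. Then $u|_Y$ is orthogonal to $(D-\zeta)C_c^\infty(Y)$, so $u|_Y=0$ by (i). Hence $u=0$, and (i) gives the theorem.
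\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $G=SL_3(\mathbb R)$, $H=A$ and
\[
L=\left\{\begin{pmatrix}M&0\\0&(\det M)^{-1}\end{pmatrix}:M\in GL_2^+(\mathbb R)\right\},\qquad
z=\tfrac12(E_{12}E_{21}+E_{21}E_{12})+\tfrac14(E_{11}-E_{22})^2.
\]
The three groups are unimodular, and $L$ is closed and contains $A$. The element $z$ is the Casimir element of $\mathfrak{sl}_2(\mathbb R)\subset\mathfrak l$. It is ${\rm Ad}(L)$-invariant because $L$ is connected and $\mathfrak l$ is the sum of $\mathfrak{sl}_2(\mathbb R)$ and its own center. Clearly $z^*=z$, and $\mu(z)=D_{12}$ because $E_{11}-E_{22}\in\mathfrak a$. By Theorem \ref{general}, $D_{12}$ is essentially self-adjoint. Placing the block $M$ in rows and columns $1,3$, or in rows and columns $2,3$, gives the result for $D_{13}$ and $D_{23}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{central}]
Let $G=SL_3(\mathbb R)$, and let $D$ be central and symmetric. The algebra $U(\mathfrak g)^G$ is stable under $*$. By Proposition \ref{center} we can therefore write $D=\mu(z_1)+\sqrt{-1}\,\mu(z_2)$ with $z_j=z_j^*\in U(\mathfrak g)^G$. Theorem \ref{general} with $L=G$ shows that both $\mu(z_j)$ are symmetric and essentially self-adjoint. Since $D$ is symmetric, $\mu(z_2)=0$, and so $D=\mu(z_1)$.
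\end{proof}

\begin{remark}
Theorem \ref{main} says that the closure of $D_{ij}$ equals its adjoint. Equivalently, $C_c^\infty$ is dense in $\{f\in L^2:D_{ij}f\in L^2\}$ for the graph norm, which is the density statement proved in \cite{FLZ}.
\end{remark}

\begin{remark}
On $SL_n(\mathbb R)/A$, let $L$ be generated by $A$ and the copy of $SL_2(\mathbb R)$ in rows and columns $i,j$. The same proof shows that every real polynomial in the single operator $D_{ij}$ is essentially self-adjoint, for all $n\geq2$.
\end{remark}

\end{document}
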